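\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Modw}{\operatorname{Mod}_{\omega}}
\newcommand{\Las}{\operatorname{Las}}
\newcommand{\Sco}{\operatorname{Sc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Gf}{G^{\mathrm f}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
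\newcommand{\res}{{\upharpoonright}}

\title{Small functors on models as definable sorts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strong conceptual completeness theorems recognize the definable functors on a category of models by their compatibility with extra structure, such as ultraproducts or a Borel structure. We show that, for first-order theories, a bound on cardinalities already forces definability, provided that complete types and Lascar strong types are allowed in definitions. For any complete theory, a functor from models to sets which satisfies descent is definable in this sense if, and only if, it has linear growth. For a countable theory, an arbitrary functor on countable models either is definable on $\aleph_1$-saturated models, or sends, for every infinite $\lambda$, some model of size at most $\lambda$ to a set of size at least $\lambda^{\aleph_0}$. Consequently, every functor between categories of countable models embeds in an interpretation. We also compute the double-negation subtopos of the Scott topos of every complete countable theory, and prove a finite support theorem for countable coherent theories. We assume no categoricity, stability or $G$-compactness.
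\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $T$ be a complete first-order theory and let $\Mod(T)$ be its category of models and elementary embeddings. A formula determines a functor $\Mod(T)\to\Set$, which sends a model to the set of solutions of the formula. To recover the syntax of $T$ from its semantics, one has to recognize the functors that arise in this way.

Makkai~\cite{Mak87} and Lurie~\cite{Lur18} did so by means of ultraproducts. Van Gool, Marqu\`es and Tarantino~\cite{GMT25}, and independently Saadia~\cite{Saa25} and Hamad~\cite{Ham25}, extended their results to all toposes with enough points. In the language of~\cite{GMT25}, an object of such a topos is the same thing as a set-valued functor on its points equipped with a \emph{continuity structure}, that is, a coherent action on all maps from a point into an ultraproduct of points. A continuity structure is a proper class of data, and one would like to know how much of definability really depends on it. This is a form of the question with which Lascar~\cite{Las82} began the subject: what does the bare category $\Mod(T)$ know about $T$?

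Two things are certainly lost when ultraproducts are forgotten. The first is the topology of the spaces of types: the realizations of an \emph{arbitrary} set of types form a functor. The second is the topology of the Galois groups of $T$: an \emph{arbitrary} action of the Lascar group of $T$, continuous or not, gives a functor, and the same goes for the Lascar groups over finite tuples. We call \emph{Lascar sorts} the sorts obtained from complete types and such actions (Definition~\ref{def:lascar-sort} and Remark~\ref{rem:syntax}). A Lascar sort $X$ has an evaluation functor $\sem X\colon\Mod(T)\to\Set$.

In this paper we show that these two losses account for all functors of small growth which satisfy descent. Say that a functor $F\colon\Mod(T)\to\Set$ has \emph{linear growth} if there is a cardinal $\mu$ such that $|F(N)|\le |N|+\mu$ for every model $N$. Say that $F$ satisfies \emph{descent} if it sends each embedding to the joint equalizer of the pairs of maps that agree on it (Definition~\ref{def:descent}). Descent refers to the abstract category $\Mod(T)$ only, and it holds for every definable set and every imaginary sort.

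\begin{theorem}\label{thm:descent}
Let $T$ be a complete theory, of any cardinality, and let $F\colon\Mod(T)\to\Set$ satisfy descent. The following are equivalent:
\begin{enumerate}
\item $F\cong\sem X$ for a Lascar sort $X$;
\item $F$ preserves directed colimits;
\item $F$ has linear growth.
\end{enumerate}
\end{theorem}

For countable theories we can also dispense with descent. Write $\Modw(T)$ for the category of countable models. A functor $F$ on $\Modw(T)$ extends to all models, by letting $F(N)$ be the colimit of its values on the countable elementary submodels of $N$.

\begin{theorem}\label{thm:dichotomy}
Let $T$ be a complete countable theory and let $F\colon\Modw(T)\to\Set$ be any functor. Exactly one of the following holds:
\begin{enumerate}
\item there are a Lascar sort $X$ and a natural transformation $F\Rightarrow\sem X$ which is bijective at every $\aleph_1$-saturated model;
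\item for every infinite cardinal $\lambda$, there is a model $N$ of size at most $\lambda$ such that $F(N)$ has $\lambda^{\aleph_0}$ elements which remain distinct in every elementary extension of $N$.
\end{enumerate}
The first alternative holds if $|F(M)|<2^{\aleph_0}$ for all countable $M$. It also holds if the extension of $F$ to $\Mod(T)$ preserves directed colimits.
\end{theorem}

Thus a functorial construction which takes countable models to countable sets is definable on saturated models, for that reason alone. It need not be continuous, Borel, or compatible with any colimits or ultraproducts. Away from saturated models the conclusion can fail (Example~\ref{ex:sharp}), but if $F$ sends embeddings to injections, then $F$ is a subfunctor of $\sem X$ everywhere. This applies to every functor $\Modw(T)\to\Modw(T')$ (Corollary~\ref{cor:interpretation}).

To see where the difficulty lies, suppose for a moment that we work with homomorphisms, in a class of models closed under products. Let $M=\{m_0,m_1,\dots\}$ and $x\in F(M)$. If $x$ depends on no finite part of $M$, then for each $k$ there are maps $f_k,g_k\colon M\to N_k$ which agree on $m_0,\dots,m_{k-1}$ but act differently on $x$. Choosing $f_k$ or $g_k$ in each coordinate gives $2^{\aleph_0}$ maps $M\to\prod_kN_k$. They all land in one countable model, and they send $x$ to distinct elements. In a general first-order theory there are no products, and the pairs $(f_k,g_k)$ need not be compatible with each other. We replace products by \emph{almost periodic types}, that is, types lying in a minimal flow of a group of automorphisms. These exist over any set in any theory. The key point (Lemma~\ref{lem:linking}) is that they force two conjugates of $x$ to be distinct by means of a type-definable condition, although the equality of two conjugates is in general not even a Borel condition.

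\paragraph{Related work.}
Lascar~\cite{Las82} recovered a theory from its bare category of models when the theory is $\omega$-categorical and $G$-finite, the latter being a finiteness condition on its Lascar groups over finite sets. Later work on the monoids of elementary embeddings of countable saturated structures, see~\cite{PP17} and the survey~\cite{MP25}, gives conditions under which isomorphisms of such monoids are continuous. The counterexample of~\cite{BEKP18} shows that discontinuous Galois actions are a real obstruction, even for $\omega$-categorical theories. Campion, Cousins and Ye~\cite{CCY21} identified the abstract Lascar group with the fundamental group of $\Mod(T)$.

For regular theories, the functors preserving filtered colimits are exactly the objects of the classifying topos; see~\cite{For13}. In general, they form the \emph{Scott topos} of Henry~\cite{Hen19} and Di Liberti~\cite{DL20}, and Di Liberti asked how it relates to the classifying topos. Corollary~\ref{cor:scott} answers this for complete countable first-order theories, up to double negation. Harrison-Trainor, Miller and Montalb\'an~\cite{HMM18} and Chen~\cite{Che19} proved that \emph{Borel} functors on groupoids of countable models are interpretations in $L_{\omega_1\omega}$. In comparison, Theorem~\ref{thm:dichotomy} asks for functoriality in all elementary embeddings, and for no measurability.

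Our proof uses several known ideas. Bounding the size of supports by counting goes back to Koubek's work on endofunctors of $\Set$~\cite{Kou71}, and trees of conjugates are a standard tool for the small index property~\cite{Las91,HHLS93}. The elements of Lascar sorts are the quasi-finitary ultraimaginaries of~\cite{Wag15}. Almost periodic types were brought into model theory by Newelski~\cite{New09}. The result closest to Lemma~\ref{lem:linking} is Hanson's theorem that bounded ultraimaginary independence satisfies full existence~\cite{Han22}, which he proved using indiscernible trees. The zigzags in Definition~\ref{def:linking} are of the kind by which Wagner and Hanson characterize that independence relation. What we need in addition is a fixed bound on their length.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:sorts} we define Lascar sorts, and we reduce both theorems to the existence of finite supports. Section~\ref{sec:trees} is the heart of the paper: we show that an element without finite support has a large tree of conjugates (Proposition~\ref{prop:tree}). We prove the two theorems in Section~\ref{sec:main}. In Section~\ref{sec:conclusion} we apply them to interpretations, Scott toposes and coherent theories.

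\section{Model-theoretic preliminaries}\label{sec:prelim}

As in~\cite{GMT25}, we assume the axiom of choice and fix a universe, whose elements we call \emph{small}. We refer to~\cite{TZ12} for model theory and to~\cite{Joh02} for toposes. Throughout, $T$ is a complete, possibly many-sorted, classical first-order theory, and $|T|$ is the number of its formulas.

We fix a \emph{monster model} $\MM$ of $T$. It realizes every type in a small tuple of variables over a small subset, and every elementary map between small subsets extends to an automorphism of $\MM$. Unless we say otherwise, tuples and sets of parameters are small and lie in $\MM$, cardinals are small, and a \emph{model} is a small elementary submodel of $\MM$. These models form a category equivalent to $\Mod(T)$, and we identify the two.

We put $G=\Aut(\MM)$ and write $G_A$ for the pointwise stabilizer of a set or tuple $A$. Every arrow of $\Mod(T)$ is the restriction of an element of $G$. We write $m\equiv_Am'$ if $m$ and $m'$ have the same type over $A$, or equivalently lie in the same $G_A$-orbit. A relation is \emph{type-definable} if it is defined by a set of formulas without parameters. The relation $m\equiv_n m'$ is type-definable in $(m,m',n)$. By saturation, type-definable relations are closed under existential quantification over tuples.

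\paragraph{Coheirs.}
We will use the following standard fact twice.

\begin{lemma}\label{lem:coheir}
Let $P$ be a model, $B$ a set and $d$ a tuple. There is $\tau\in G_P$ such that $\tp(\tau d/PB)$ is finitely satisfiable in $P$. For any such $\tau$, and any tuples $m,m'$ in $B$ with $m\equiv_Pm'$, we have $m\equiv_{\tau d}m'$.
\end{lemma}
\begin{proof}
As $P$ is a model, the solution sets in $P$ of the formulas of $\tp(d/P)$ have the finite intersection property. Extend them to an ultrafilter, and let $\tau d$ realize its limit type over $PB$. If $\varphi(\tau d,m)\wedge\neg\varphi(\tau d,m')$ held, then $\varphi(y,m)\wedge\neg\varphi(y,m')$ would have a solution in $P$, contrary to $m\equiv_Pm'$.
\end{proof}

\paragraph{Supports.}
The group $\Gf_A$ of \emph{Lascar strong automorphisms} over $A$ is the subgroup of $G$ generated by the groups $G_P$, for $P$ a model containing $A$. It is normal in $G_A$. The quotient $G_A/\Gf_A$ is the \emph{Lascar group} of $T$ over $A$, and the $\Gf_A$-orbits of tuples are the \emph{Lascar strong types} over $A$.

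\begin{definition}
Let $x$ be an element of a possibly large $G$-set. A set $A$ \emph{supports} $x$ if $\Gf_A$ fixes $x$, that is, if $G_P$ fixes $x$ for every model $P\supseteq A$.
\end{definition}

If $A$ supports $x$, then so does every superset of $A$, and $gA$ supports $gx$ for every $g\in G$. A model $N$ supports $x$ exactly when $G_N$ fixes $x$.

\paragraph{The generic fiber of a functor.}
For $F\colon\Mod(T)\to\Set$, let $F(\MM)$ be the colimit of the sets $F(N)$, taken over the directed poset of all models and inclusions. We call it the \emph{generic fiber} of $F$. It is a $G$-set, in which $g$ acts through the maps $F(g\res N)\colon F(N)\to F(gN)$. We write $F^\sharp(N)$ for the image of $F(N)$ in $F(\MM)$. Then $gF^\sharp(N)=F^\sharp(gN)$, and $G_N$ fixes $F^\sharp(N)$ pointwise. Two elements of $F(N)$ have distinct images in $F^\sharp(N)$ exactly when they remain distinct in every elementary extension of $N$.

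\begin{definition}\label{def:descent}
A functor $F\colon\Mod(T)\to\Set$ satisfies \emph{descent} if, for every $f\colon N\to N'$, the function $F(f)$ is injective, and its image consists of those $y\in F(N')$ such that $F(g)(y)=F(h)(y)$ for all $g,h\colon N'\to N''$ with $gf=hf$.
\end{definition}

In other words, $F$ is a sheaf for the atomic topology on $\Mod(T)^{\mathrm{op}}$.

\begin{lemma}\label{lem:fixed}
If $F$ satisfies descent, then $F(N)\to F(\MM)$ is a bijection onto the set of fixed points of $G_N$.
\end{lemma}
\begin{proof}
The map is injective because all transition maps are. Let $y$ be fixed by $G_N$, say $y\in F(N')$ with $N\subseteq N'$, and let $g,h\colon N'\to N''$ agree on $N$. After composing with an automorphism, we may assume that $g$ is an inclusion. Then $h$ extends to an element of $G_N$. So $F(h)(y)$ and $F(g)(y)$ are equal in $F(\MM)$, hence in $F(N'')$. By descent, $y$ comes from $F(N)$.
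\end{proof}

\begin{lemma}\label{lem:growth}
A functor $F\colon\Mod(T)\to\Set$ which preserves directed colimits has linear growth.
\end{lemma}
\begin{proof}
Choose $\mu\ge|T|$ which bounds $|F(M)|$ for all models $M$ of size at most $|T|$. Expand a model $N$ by Skolem functions. Then $N$ is the directed union of the Skolem hulls of its finite subsets. These are at most $|N|+\aleph_0$ models, each of size at most $|T|$, so $|F(N)|\le|N|+\mu$.
\end{proof}

\section{Lascar sorts}\label{sec:sorts}

\subsection{Definition and examples}

\begin{definition}\label{def:lascar-sort}
A \emph{Lascar sort} is a $G$-set with a small number of orbits in which every element has a finite support. We write $\Las(T)$ for the category of Lascar sorts and equivariant maps.
\end{definition}

\begin{remark}\label{rem:syntax}
Lascar sorts have the following syntactic description. The transitive ones are the quotients of the $G$-sets $\Omega_a=G/\Gf_a$, for $a$ a finite tuple. The projection $\Omega_a\to G/G_a$ makes $\Omega_a$ a torsor over the set of realizations of $\tp(a)$, under the Lascar group of $T$ over $a$.

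More explicitly, let $m$ enumerate a model of size at most $|T|$ and have $a$ as a subtuple. Then $\Omega_a$ is a quotient of the set of realizations of $\tp(m)$. Two realizations are identified when they have the same subtuple $a'$ in the place of $a$, and the same Lascar strong type over $a'$. Any $G$-invariant relation between such sets pulls back to a union of complete types. Hence Lascar sorts, their morphisms and their invariant relations are all defined by disjunctions of types. Moreover, each of their elements is determined by a finite tuple together with a Lascar strong type over it.
\end{remark}

\begin{constr}\label{con:eval}
Let $X$ be a Lascar sort. For a model $N$, put
\[ \sem X(N)=\{x\in X \mid \text{some finite subset of $N$ supports $x$}\}. \]
An arrow $f\colon N\to N'$ acts as any $g\in G$ extending it. This does not depend on the choice of $g$, because $G_N$ fixes $\sem X(N)$ pointwise.

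The set $\sem X(N)$ is small. Indeed, let $x_0\in X$ be fixed by $G_m$. If $gx_0$ and $g'x_0$ are fixed by $G_N$ and $gm\equiv_Ng'm$, then $gx_0=g'x_0$. So the number of elements of $\sem X(N)$ in each orbit is bounded by a number of types over $N$.

We obtain the \emph{evaluation functor} $\sem X\colon\Mod(T)\to\Set$. It preserves directed colimits, since a finite subset of a directed union lies in one of its terms. Its generic fiber is $X$.
\end{constr}

\begin{example}\label{ex:imaginary}
An imaginary sort $X$, that is, a quotient of a definable set by a definable equivalence relation, is a Lascar sort, and $\sem X$ is its usual evaluation functor. Suppose that $T$ is $\omega$-categorical and that, for each finite $a$, the group $\Gf_a$ contains the stabilizer of a finite tuple. Then, by the Ryll-Nardzewski theorem, every Lascar sort is a coproduct of imaginary sorts. For such theories, our results yield definability in the ordinary sense.
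\end{example}

The next two examples show that, in general, both features of Lascar sorts are needed. The functors in them satisfy descent, preserve directed colimits, and send countable models to countable sets.

\begin{example}\label{ex:types}
Let $T$ be the theory of countably many independent unary predicates. Its space of $1$-types is $2^\omega$. Every subset $S\subseteq2^\omega$, Borel or not, gives the functor $N\mapsto\{c\in N\mid\tp(c)\in S\}$.
\end{example}

\begin{example}\label{ex:galois}
Let $T$ be the theory of countably many sorts with two elements each. Then $\Mod(T)$ is equivalent to the abstract group $(\mathbb Z/2)^\omega$, which is the Lascar group of $T$. Each of the $2^{2^{\aleph_0}}$ homomorphisms from this group to $\mathbb Z/2$ gives a functor whose values have two elements. Only countably many of these homomorphisms are continuous.
\end{example}

\subsection{Finitely supported functors}

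We call a functor $F\colon\Mod(T)\to\Set$ \emph{finitely supported} if, for every model $N$, every element of $F^\sharp(N)$ is supported by a finite subset of $N$.

\begin{proposition}\label{prop:comparison}
Let $F$ be finitely supported. In each of the following cases, $X=F(\MM)$ is a Lascar sort, and the maps $F(N)\to F(\MM)$ form a natural transformation $\epsilon\colon F\Rightarrow\sem X$.
\begin{enumerate}
\item If $F$ satisfies descent, then $\epsilon$ is an isomorphism.
\item If $T$ is countable and $F$ is the extension of a functor on $\Modw(T)$, then $\epsilon$ is bijective at every $\aleph_1$-saturated model.
\end{enumerate}
\end{proposition}
\begin{proof}
By hypothesis, the elements of $X$ have finite supports and $F^\sharp(N)\subseteq\sem X(N)$. Naturality follows from the definition of the action on $F(\MM)$. It remains to count the orbits and to prove bijectivity.

(1) By Lemma~\ref{lem:fixed}, $\epsilon_N$ is injective, and its image contains all fixed points of $G_N$, hence all of $\sem X(N)$. Let $N_0$ be a model realizing all types of finite tuples. Any finite support can be moved into $N_0$, so every orbit meets the small set $F(N_0)$.

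(2) Every orbit meets $F^\sharp(M)$ for a countable $M$, and there is a small number of such $M$ up to isomorphism. Now let $N$ be $\aleph_1$-saturated.

Suppose that $\epsilon_N(u)=\epsilon_N(v)$. Then $u$ and $v$ come from elements of $F(M)$, for a countable $M\subseteq N$, which become equal in $F(M')$ for some countable $M'\supseteq M$. As $M'$ embeds in $N$ over $M$, we get $u=v$.

Let $x\in\sem X(N)$. Choose a countable model $P\subseteq N$ containing a finite support of $x$, and a countable model $M$ with $x\in F^\sharp(M)$. There is $\sigma\in G_P$ with $\sigma M\subseteq N$. Then $x=\sigma x\in F^\sharp(\sigma M)\subseteq F^\sharp(N)$.
\end{proof}

\section{Trees of conjugates}\label{sec:trees}

Let $x$ be an element of a $G$-set, fixed by $G_m$ for some tuple $m$. For a realization $m'=gm$ of $\tp(m)$, we write
\[ x(m')=gx, \]
which does not depend on the choice of $g$. We want to find many realizations $m'$ which overlap heavily but give distinct elements $x(m')$. The relation $x(m')\ne x(m'')$ is only a union of types, so compactness does not apply to it. We first look for type-definable relations which imply it.

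\subsection{Almost periodic types}

\begin{definition}\label{def:linking}
Let $m$, $m'$ and $n$ be tuples. We say that $n$ \emph{links} $m$ to $m'$ if there are tuples $n_1$ and $m_1$ such that
\[ n_1\equiv_mn,\qquad m_1\equiv_{n_1}m,\qquad m'\equiv_{m_1}m. \]
\end{definition}

This relation is type-definable in $(m,m',n)$.

\begin{lemma}\label{lem:generate}
If $n$ links $m$ to $m'$, then $m'=\gamma m$ for some $\gamma$ in the group $H$ generated by $G_m$ and $G_n$.
\end{lemma}
\begin{proof}
Write $n_1=\alpha n$ with $\alpha\in G_m$. Then $G_{n_1}=\alpha G_n\alpha^{-1}\subseteq H$. Write $m_1=\beta m$ with $\beta\in G_{n_1}$. Then $G_{m_1}=\beta G_m\beta^{-1}\subseteq H$. Finally, $m'=\gamma m$ for some $\gamma\in G_{m_1}$.
\end{proof}

For a tuple of variables $y$, the group $G$ acts by homeomorphisms on the compact Hausdorff space $S_y(\MM)$ of complete types over $\MM$: the type $gr$ contains $\varphi(y,gc)$ exactly when $r$ contains $\varphi(y,c)$.

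\begin{definition}
A type $r\in S_y(\MM)$ is \emph{almost periodic over $A$} if it lies in a minimal non-empty closed $G_A$-invariant subset of $S_y(\MM)$.
\end{definition}

\begin{lemma}\label{lem:ap}
Every complete type over $A$ extends to a type which is almost periodic over $A$. The restriction of an almost periodic type to a subtuple of its variables is almost periodic.
\end{lemma}
\begin{proof}
The extensions of a given type over $A$ form a non-empty closed $G_A$-invariant set. It contains a minimal one, by compactness and Zorn's lemma. Restriction of variables is a continuous equivariant map of compact Hausdorff spaces, so it sends minimal sets onto minimal sets.
\end{proof}

\begin{lemma}\label{lem:linking}
Let $r\in S_y(\MM)$ be almost periodic over $A$, let $m$ be a tuple, and let $n$ realize the restriction of $r$ to $m$. If $m\equiv_Pm'$ for some model $P\supseteq A$, then $n$ links $m$ to $m'$.
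\end{lemma}
\begin{proof}
Put $s(y,z)=\tp(n,m)$, so that $s(y,m)\subseteq r$. We need a realization $(n_1,m_1)$ of the partial type
\begin{equation}\label{eq:type}
s(y,m)\ \cup\ s(y,z)\ \cup\ \{\psi(m,z)\leftrightarrow\psi(m',z)\mid\psi\text{ a formula}\}.
\end{equation}
By compactness, it suffices to find, for each formula $\varphi(y,z)\in s$, a tuple $e$ such that $m\equiv_em'$ and $\varphi(y,m)\wedge\varphi(y,e)$ has a solution.

Let $Y$ be the minimal closed $G_A$-invariant set containing $r$. The types in $Y$ which contain $\varphi(y,m)$ form a non-empty open subset of $Y$. By minimality, its $G_A$-translates cover $Y$, and by compactness finitely many of them do. So there are $g_1,\dots,g_k\in G_A$ such that every type in $Y$ contains one of the formulas $\varphi(y,g_lm)$.

Apply Lemma~\ref{lem:coheir} to the tuple $d=(g_1m,\dots,g_km)$. We get $\tau\in G_P$ with $m\equiv_{\tau d}m'$. Since $G_P\subseteq G_A$, the type $\tau^{-1}r$ lies in $Y$, and so contains $\varphi(y,g_lm)$ for some $l$. Put $e=\tau g_lm$. Then $m\equiv_em'$, because $e$ is a subtuple of $\tau d$. Both $\varphi(y,m)$ and $\varphi(y,e)$ belong to $r$, so their conjunction has a solution.
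\end{proof}

\subsection{Construction of the tree}

If $J$ is a subset of the index set of a tuple $m$, we write $m\res J$ for the corresponding subtuple.

\begin{proposition}\label{prop:tree}
Let $x$ be an element of a $G$-set which is fixed by $G_m$. Let $(J_i)_{i<\delta}$ be an increasing chain of subsets of the index set of $m$, such that no $m\res J_i$ supports $x$. Then, for every cardinal $\lambda$, there is a family of realizations $m^\eta$ of $\tp(m)$, indexed by the functions $\eta\colon\delta\to\lambda$, such that:
\begin{enumerate}
\item $m^\eta\res J_i=m^\nu\res J_i$ whenever $i<\delta$ and $\eta\res i=\nu\res i$;
\item the elements $x(m^\eta)$ are pairwise distinct.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $a_i=m\res J_i$. As $a_i$ does not support $x$, we can choose a model $P_i\supseteq a_i$ and $\sigma_i\in G_{P_i}$ with $\sigma_ix\ne x$. Put $q_i=\tp(m,\sigma_im)$. Say that a pair $(u,v)$ of realizations of $\tp(m)$ is \emph{$i$-separated} if there is $u'$ such that $(u,u')$ realizes $q_i$ and $v$ links $u$ to $u'$. This is a type-definable condition on $(u,v)$.

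We first check that $x(u)\ne x(v)$ for every $i$-separated pair. Let $u'$ be as above, and write $(u,u')=(gm,g\sigma_im)$. Then $x(u')=g\sigma_ix\ne gx=x(u)$. If we had $x(u)=x(v)$, then this element would be fixed by both $G_u$ and $G_v$, and Lemma~\ref{lem:generate} would give $x(u')=x(u)$.

It therefore suffices to find realizations $m^\eta$ of $\tp(m)$ satisfying (1) and
\begin{enumerate}
\item[($2'$)] the pair $(m^\eta,m^\nu)$ is $i$-separated whenever $\eta\res i=\nu\res i$ and $\eta(i)<\nu(i)$.
\end{enumerate}
These requirements form a partial type in a small number of variables. By compactness, it is enough to satisfy them for $\eta$ and $\nu$ ranging over a finite non-empty set $S$ of functions. We use induction on $|S|$. If $|S|=1$, the tuple $m$ will do.

Otherwise, let $k<\delta$ be the first position at which the members of $S$ do not all agree. Let $S_1$ consist of those members whose value at $k$ is largest, and put $S_0=S\setminus S_1$. By induction, we have families for $S_0$ and for $S_1$. By (1), the tuples in each of these families all have the same restriction to $J_k$. After moving each family by an automorphism, we may assume that this restriction is $a_k$ in both.

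Let $n$ be the concatenation of the tuples $m^\nu$ for $\nu\in S_1$. By Lemma~\ref{lem:ap}, extend $\tp(n/a_k)$ to a type $r$ which is almost periodic over $a_k$. Replace $n$ by a realization of the restriction of $r$ to the tuples $m^\eta$, $\eta\in S_0$. Since these tuples contain $a_k$, this moves $n$ by an element of $G_{a_k}$. So all requirements within $S_1$ still hold.

Now let $\eta\in S_0$ and $\nu\in S_1$. These functions first differ at $k$, and $\eta(k)<\nu(k)$. If $\eta\res i=\nu\res i$, then $i\le k$ and $J_i\subseteq J_k$, which gives (1). For ($2'$), write $m^\eta=gm$, where $g$ necessarily fixes $a_k$, and put $u'=g\sigma_km$. Then $(m^\eta,u')$ realizes $q_k$, and $m^\eta$ and $u'$ have the same type over the model $gP_k\supseteq a_k$. The restriction of $r$ to the variables of $m^\nu$ is almost periodic over $a_k$ by Lemma~\ref{lem:ap}, and $m^\nu$ realizes it over $m^\eta$. By Lemma~\ref{lem:linking}, $m^\nu$ links $m^\eta$ to $u'$. So $(m^\eta,m^\nu)$ is $k$-separated.
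\end{proof}

\section{Functors of small growth}\label{sec:main}

\paragraph{Proof outline.}
By Proposition~\ref{prop:comparison}, both theorems come down to showing that a functor which is not finitely supported takes large values. Proposition~\ref{prop:tree} gives one element of the generic fiber for each branch of a tree. We will find all these elements in the value of the functor at a single model, whose size is only the number of nodes of the tree.

\subsection{Functors satisfying descent}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
The implication (1)$\Rightarrow$(2) was noted in Construction~\ref{con:eval}, and (2)$\Rightarrow$(3) is Lemma~\ref{lem:growth}. Assume that $|F(N)|\le|N|+\mu$ for all $N$. By Proposition~\ref{prop:comparison}(1), it suffices to show that $F$ is finitely supported.

Let $M$ be a model, enumerated by $m$, and let $x\in F^\sharp(M)$. Then $M$ supports $x$. Choose a support $A\subseteq M$ of $x$ of least cardinality, and suppose that it is infinite. Put $\delta=\cf|A|$, and write $A$ as the union of an increasing chain $(A_i)_{i<\delta}$ with $|A_i|<|A|$. By minimality, no $A_i$ supports $x$. Let $J_i$ be the set of positions of $A_i$ in $m$.

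Choose a strong limit cardinal $\lambda>\mu+|M|+|T|$ of cofinality $\delta$. Every function from an ordinal $i<\delta$ to $\lambda$ is bounded, so $\lambda^{<\delta}=\lambda$. By K\"onig's theorem, $\lambda^\delta>\lambda$. Take the family $m^\eta=g_\eta m$ given by Proposition~\ref{prop:tree}. The set $g_\eta A_i$ depends only on $\eta\res i$, so the union
\[ \bigcup_\eta g_\eta A=\bigcup_{\eta}\bigcup_{i<\delta}g_\eta A_i \]
has size at most $\lambda$. Let $N$ be a model of size at most $\lambda$ containing it. Each $x(m^\eta)$ is supported by $g_\eta A$, so it is fixed by $G_N$. By Lemma~\ref{lem:fixed}, it comes from $F(N)$. Hence $\lambda^\delta\le|F(N)|\le\lambda$, a contradiction.
\end{proof}

\subsection{Functors on countable models}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If the extension of $F$ is finitely supported, then (1) holds by Proposition~\ref{prop:comparison}(2). Suppose that it is not. Every element of $F(N)$ comes from a countable elementary submodel of $N$. So there are a countable model $M$ and an element $x\in F^\sharp(M)$ which is supported by no finite subset of $M$. As $M$ supports $x$, it is infinite. Enumerate it as $m=(m_j)_{j<\omega}$.

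Let $\lambda$ be infinite, and apply Proposition~\ref{prop:tree} with $\delta=\omega$ and $J_i=\{0,\dots,i-1\}$. The $j$-th entry of $m^\eta$ depends only on $\eta\res(j+1)$. So all the tuples $m^\eta$ lie in a single model $N$ of size at most $\lambda$. Writing $m^\eta=g_\eta m$, we have
\[ x(m^\eta)\in F^\sharp(g_\eta M)\subseteq F^\sharp(N). \]
Thus $|F^\sharp(N)|\ge\lambda^{\aleph_0}$, which is (2).

Next, (2) fails whenever there is a cardinal $\mu$ with $|F^\sharp(N)|\le|N|+\mu$ for all $N$: take $\lambda\ge\mu$ of countable cofinality, so that $\lambda^{\aleph_0}>\lambda$. Such a $\mu$ exists if (1) holds. Indeed, let $N'\supseteq N$ be $\aleph_1$-saturated. Then $F^\sharp(N)$ is a quotient of the image of $F(N)$ in $F(N')\cong\sem X(N')$. This image lies in $\sem X(N)$, and $\sem X$ has linear growth by Lemma~\ref{lem:growth}. So the two alternatives exclude each other.

Finally, if the extension of $F$ preserves directed colimits, then (2) fails by the previous paragraph and Lemma~\ref{lem:growth}. If $|F(M)|<2^{\aleph_0}$ for all countable $M$, then (2) fails for $\lambda=\aleph_0$.
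\end{proof}

The proof shows that alternative (1) holds exactly when $F$ is finitely supported. The natural transformation can then be taken to be the map $\epsilon$ of Proposition~\ref{prop:comparison}.

\begin{example}\label{ex:sharp}
The functor $N\mapsto N^\omega$ on infinite sets shows that the bounds $\lambda^{\aleph_0}$ and $2^{\aleph_0}$ in Theorem~\ref{thm:dichotomy} are optimal.

At models which are not $\aleph_1$-saturated, $\epsilon$ need be neither surjective nor injective. For algebraically closed fields of a fixed characteristic, let $F(M)$ be a singleton if $M$ has infinite transcendence degree, and empty otherwise. Then $X$ is a singleton, and $\epsilon$ is not surjective. For a countably infinite $\omega$-categorical structure $M$, let $Z$ be any non-empty countable $\Aut(M)$-set. Put $F(M)=Z\sqcup\{*\}$, and let every non-surjective embedding act as the constant map to $*$. Again $X$ is a singleton, and $\epsilon$ is not injective. In particular, the theorem places no restriction on the actions of the \emph{group} $\Aut(M)$, which are the subject of the small index problem~\cite{Las91}.
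\end{example}

\section{Conclusion}\label{sec:conclusion}

We have shown that a bound on the growth of a functor does most of the work of a continuity structure. We end with three consequences. The first concerns functors between two theories.

\begin{corollary}\label{cor:interpretation}
Let $T$ be a complete countable theory, let $T'$ be a countable theory, and let $\Phi\colon\Modw(T)\to\Modw(T')$ be any functor. There is a model $X$ of $T'$, on which $G$ acts by automorphisms, whose underlying $G$-set is a Lascar sort of $T$, and such that $\Phi(N)$ is naturally an elementary submodel of $X$ contained in $\sem X(N)$. For $\aleph_1$-saturated $N$, we have $\Phi(N)=\sem X(N)$.
\end{corollary}
\begin{proof}
Extend $\Phi$ to all models, and to $\MM$, by directed unions. Then $X=\Phi(\MM)$ is a model of $T'$ with an action of $G$ by automorphisms, and each map $\Phi(N)\to X$ is an elementary embedding. Apply Theorem~\ref{thm:dichotomy} to the functor which sends $M$ to the countable underlying set of $\Phi(M)$.
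\end{proof}

By Remark~\ref{rem:syntax}, the sorts and relations of $X$ are defined by disjunctions of types of $T$. In this sense $X$ is an interpretation of $T'$ in $T$.

The second consequence is a representation theorem in which the points carry no structure besides their morphisms. The functors $\Mod(T)\to\Set$ that preserve directed colimits form a Grothendieck topos $\Sco(T)$, the Scott topos of $\Mod(T)$, whose finite limits and colimits are computed pointwise~\cite{Hen19,DL20}.

\begin{corollary}\label{cor:scott}
Let $T$ be a complete countable theory. Then $\sem-\colon\Las(T)\to\Sco(T)$ is an equivalence onto the subtopos of double-negation sheaves. In particular, $\Las(T)$ is a topos which depends only on the abstract category $\Mod(T)$.
\end{corollary}
\begin{proof}
Each $F$ in $\Sco(T)$ is the extension of its restriction to $\Modw(T)$. By Theorem~\ref{thm:dichotomy}, it is finitely supported and $F(\MM)$ is a Lascar sort. Let $Y$ be a Lascar sort. An equivariant map $F(\MM)\to Y$ preserves supports, so it sends $F^\sharp(N)$ into $\sem Y(N)$ and gives a natural transformation $F\Rightarrow\sem Y$. Passing to generic fibers is inverse to this operation.

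So $F\mapsto F(\MM)$ is left adjoint to $\sem-$. It preserves finite limits, being a directed colimit of evaluations, and the counit $\sem Y(\MM)\to Y$ is an isomorphism. Hence $\Las(T)$ is a subtopos of $\Sco(T)$. It is Boolean, since the complement of an invariant subset is invariant. It is dense, since $\sem\emptyset$ is initial. The double-negation subtopos is the only dense Boolean subtopos of a topos~\cite[Sec.~A4.5]{Joh02}.
\end{proof}

\begin{remark}
By~\cite{Lur18,GMT25}, the classifying topos of $T$ is the category of continuous maps from the ultraconvergence space of models to $\Set$. Forgetting the continuity structure, and then taking the generic fiber, gives a functor from the classifying topos to $\Las(T)$. Corollary~\ref{cor:scott} and Remark~\ref{rem:syntax} say what happens along the way: each definable set splits into the coproduct of its complete types, and each type acquires a torsor under its discrete Lascar group. Up to double negation, nothing else happens.
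\end{remark}

The third consequence concerns the points of a coherent topos with a countable site, where the arrows are arbitrary homomorphisms.

\begin{corollary}\label{cor:coherent}
Let $\mathbb T$ be a countable coherent theory, and let $F$ be a set-valued functor on its countable models and homomorphisms. Suppose that the values of $F$ have size less than $2^{\aleph_0}$, or that $F$ is the restriction of a functor on all models which preserves filtered colimits. Then, for every countable $M$ and every $x\in F(M)$, there is a finite $a\subseteq M$ with the following property. If two homomorphisms $f,g\colon M\to N$ agree on an elementary submodel of $M$ containing $a$, then $F(f)(x)$ and $F(g)(x)$ become equal in an elementary extension of $N$.
\end{corollary}
\begin{proof}
Let $T$ be the complete classical theory of $M$. By Theorem~\ref{thm:dichotomy}, applied to the restriction of $F$ to $\Modw(T)$, the image of $x$ in $F(\MM)$ has a finite support $a\subseteq M$. Let $f$ and $g$ agree on an elementary submodel $P\supseteq a$ of $M$.

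By Lemma~\ref{lem:coheir}, choose $\tau\in G_P$ such that $\tp(\tau M/M)$ is finitely satisfiable in $P$. As $\tau$ fixes the image of $x$, there is a countable model $M'\supseteq M\cup\tau M$ of $T$ such that $F(\iota)(x)=F(j)(x)$, where $\iota\colon M\to M'$ is the inclusion and $j=\tau\res M$.

We claim that there are an elementary embedding $e\colon N\to N'$, with $N'$ countable, and homomorphisms $f',g'\colon M'\to N'$ such that
\[ f'\iota=ef,\qquad g'\iota=eg,\qquad f'j=g'j. \]
We apply compactness to the elementary diagram of $N$, two copies of the positive diagram of $M'$, and these three families of equations. A finite fragment involves finite tuples $b$ in $M$, $c$ in $\tau M$ and $d$ in $M'$, and a conjunction $\varphi(b,c,d)$ of atomic formulas true in $M'$. We may assume that $\varphi$ includes all equalities between their entries. By finite satisfiability, there are $c_0$ in $P$ and $d_0$ in $M$ such that $M\models\varphi(b,c_0,d_0)$. Interpret the two copies of $(b,c,d)$ as the images of $(b,c_0,d_0)$ under $f$ and under $g$. Since $f(c_0)=g(c_0)$, this satisfies the fragment in $N$, and the claim follows. Finally,
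\[ F(ef)(x)=F(f'\iota)(x)=F(f'j)(x)=F(g'j)(x)=F(g'\iota)(x)=F(eg)(x).\qedhere \]
\end{proof}

\begin{remark}
We leave two questions open. Theorem~\ref{thm:descent} assumes descent, and Theorem~\ref{thm:dichotomy} assumes that $T$ is countable. We do not know whether a functor that preserves directed colimits must be finitely supported when both assumptions are dropped. Also, Section~\ref{sec:trees} depends on compactness throughout, and we do not know whether it has an analogue for the geometric theories of~\cite{GMT25} which are not coherent.
\end{remark}

\begin{thebibliography}{BEKP18}

\bibitem[BEKP18]{BEKP18} M.~Bodirsky, D.~Evans, M.~Kompatscher and M.~Pinsker. A counterexample to the reconstruction of $\omega$-categorical structures from their endomorphism monoid. \emph{Israel J. Math.} 224 (2018).

\bibitem[CCY21]{CCY21} T.~Campion, G.~Cousins and J.~Ye. Classifying spaces and the Lascar group. \emph{J. Symb. Log.} 86 (2021).

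\bibitem[Che19]{Che19} R.~Chen. Borel functors, interpretations, and strong conceptual completeness for $L_{\omega_1\omega}$. \emph{Trans. Amer. Math. Soc.} 372 (2019).

\bibitem[DL20]{DL20} I.~Di Liberti. The Scott adjunction. arXiv:2009.07320.

\bibitem[For13]{For13} H.~Forssell. Filtered colimit preserving functors on models of a regular theory. arXiv:1306.6789.

\bibitem[GMT25]{GMT25} S.~van Gool, J.~Marqu\`es and U.~Tarantino. Toposes with enough points as categories of \'etale spaces. arXiv preprint, 2025.

\bibitem[Ham25]{Ham25} A.~Hamad. Generalised ultracategories and conceptual completeness of geometric logic. arXiv:2507.07922.

\bibitem[Han22]{Han22} J.~Hanson. Bounded ultraimaginary independence and its total Morley sequences. arXiv:2201.03631.

\bibitem[HMM18]{HMM18} M.~Harrison-Trainor, R.~Miller and A.~Montalb\'an. Borel functors and infinitary interpretations. \emph{J. Symb. Log.} 83 (2018).

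\bibitem[Hen19]{Hen19} S.~Henry. An abstract elementary class nonaxiomatizable in $L_{(\infty,\kappa)}$. \emph{J. Symb. Log.} 84 (2019).

\bibitem[HHLS93]{HHLS93} W.~Hodges, I.~Hodkinson, D.~Lascar and S.~Shelah. The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph. \emph{J. London Math. Soc.} 48 (1993).

\bibitem[Joh02]{Joh02} P.~T.~Johnstone. \emph{Sketches of an Elephant: A Topos Theory Compendium}. Oxford University Press, 2002.

\bibitem[Kou71]{Kou71} V.~Koubek. Set functors. \emph{Comment. Math. Univ. Carolin.} 12 (1971).

\bibitem[Las82]{Las82} D.~Lascar. On the category of models of a complete theory. \emph{J. Symb. Log.} 47 (1982).

\bibitem[Las91]{Las91} D.~Lascar. Autour de la propri\'et\'e du petit indice. \emph{Proc. London Math. Soc.} 62 (1991).

\bibitem[Lur18]{Lur18} J.~Lurie. Ultracategories. Preprint, 2018.

\bibitem[Mak87]{Mak87} M.~Makkai. Stone duality for first order logic. \emph{Adv. Math.} 65 (1987).

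\bibitem[MP25]{MP25} P.~Marimon and M.~Pinsker. A guide to topological reconstruction on endomorphism monoids and polymorphism clones. arXiv:2512.01086.

\bibitem[New09]{New09} L.~Newelski. Topological dynamics of definable group actions. \emph{J. Symb. Log.} 74 (2009).

\bibitem[PP17]{PP17} C.~Pech and M.~Pech. Reconstructing the topology of the elementary self-embedding monoids of countable saturated structures. arXiv:1703.07429.

\bibitem[Saa25]{Saa25} G.~Saadia. Extending conceptual completeness via virtual ultracategories. arXiv:2506.23935.

\bibitem[TZ12]{TZ12} K.~Tent and M.~Ziegler. \emph{A Course in Model Theory}. Cambridge University Press, 2012.

\bibitem[Wag15]{Wag15} F.~O.~Wagner. Plus ultra. \emph{J. Math. Log.} 15 (2015).

\end{thebibliography}

\end{document}
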